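\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{OAthm}{Theorem [OA1, OA2]}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\N{\mathcal{N}}
\def\Hs{\mathcal{H}}
\def\Q{\mathcal{Q}}
\def\D{\mathcal{D}}
\def\Om{\Omega}
\def\p{\partial}
\numberwithin{equation}{section}

\begin{document}

\title[Partial Data at Points]{Partial Data at Points for the Magnetic Schr\"odinger Inverse Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in dimension $n\ge3$ the open sets in the partial data problem can be replaced by finite sets. On any compact manifold, Dirichlet data supported at two boundary points, with Neumann data measured on a small connected neighbourhood of them, determine the local Dirichlet-Neumann map up to a multiplication operator. Together with recent work on that map, such data determine a smooth metric. On a convex domain, one point and its complement determine the magnetic field and the electric potential. On a ball, both sets can consist of the same three points, and two points are not enough. It follows that on a ball the Dirichlet-Neumann kernel is needed only on $E\times E$, for any $E$ of Hausdorff dimension greater than $n-2$. This bound is sharp.
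\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected smooth manifold of dimension $n\ge3$ with smooth boundary. A metric $g$, a real 1-form $W$ and a real function $q$, all smooth up to the boundary, define the magnetic Schr\"odinger operator
\[
L=(d+iW)^*(d+iW)+q .
\]
On a domain $\Om\subset\R^n$ we use the Euclidean metric unless another is specified, and $L=(-i\nabla+W)^2+q$. Zero is always assumed not to be a Dirichlet eigenvalue. Let $u^f$ be the solution of $Lu=0$ with boundary value $f$. After fixing a smooth positive density $dS_0$ on $\p M$, the Dirichlet-Neumann map is
\[
\Lambda f=\N u^f,\qquad \N u=\frac{dS_g}{dS_0}\,(\p_\nu+iW(\nu))u|_{\p M}.
\]
It is a formally self-adjoint classical pseudodifferential operator of order one, so it also acts on distributions. For two operators $L_1,L_2$ we write $\Theta=\Lambda_1-\Lambda_2$.

The partial data problem asks how much of $\Lambda$ is needed to recover the coefficients. For Euclidean domains, Sun [Su] and Nakamura, Sun and Uhlmann [NSuU] proved that the whole map determines $dW$ and $q$. The Carleman method of [BU] and [KSU] was extended to magnetic potentials in [DKSU]. Chung [Ch] then restricted inputs and measurements at the same time. On a strongly convex domain, his result lets either set be an arbitrarily small open set, provided the other is nearly all of the boundary. Further geometries are treated in [Is] and [KS]. For disjoint sets uniqueness can fail [DKN].

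In 2026 two preprints of OpenAI removed the geometric conditions for operators without an electric potential.

\begin{OAthm}
Let $\Gamma\subset\p M$ be nonempty, open and proper. Suppose $\Theta f=0$ on $\Gamma$ for all $f\in C_0^\infty(\Gamma)$, with $W_j=0$ and $q_j=0$. Then $g_2=\Phi^*g_1$ for a diffeomorphism $\Phi$ which fixes $\Gamma$ pointwise. If $M\subset\R^n$ and $g_j=\gamma_j^{2/(n-2)}dx^2$, then $\gamma_1=\gamma_2$. The first conclusion also holds for the Laplacians of smooth unitary connections $d+A_j$ on $M\times\C^2$, and then $A_2=U^{-1}(\Phi^*A_1)U+U^{-1}dU$ with $U$ unitary and $U|_\Gamma=I$.
\end{OAthm}

Chen, Jiang, Liu and Tao [CJLT] showed that when $W=0$ and $g$ is any given metric, the whole map determines $q$.

All of these results need open sets for both inputs and measurements. This paper replaces open sets by points. Call a function \emph{flat} at $p$ if it vanishes there to infinite order. By self-adjointness, $\Theta f$ is flat at $p$ for every $f\in C_0^\infty(\Gamma)$ exactly when $\Theta f=0$ on $\Gamma$ for every distribution $f$ supported at $p$. Measuring at a point is therefore equivalent to using inputs supported at that point.

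There are three main theorems. The first needs no geometric condition.

\begin{thm}\label{two}
Let $\Gamma\subset\p M$ be open and connected, and let $p,p'$ be distinct points of $\Gamma$. Suppose $\Theta f$ is flat at $p$ and at $p'$ for all $f\in C_0^\infty(\Gamma)$. Then there is a smooth function $c$ such that
\[
\Theta f=cf\ \text{ on }\Gamma\quad\text{for all }f\in C_0^\infty(\Gamma).
\]
If $g_1=g_2$, or if $W_j=0$ and $q_j=0$ for $j=1,2$, then $c=0$.
\end{thm}

In general $c$ can be nonzero, because of the conformal gauge of the equation.

\begin{cor}\label{twocor}
Assume the hypotheses of Theorem \ref{two}.

(a) If $W_j=0$ and $q_j=0$, then $g_2=\Phi^*g_1$ for a diffeomorphism fixing $\Gamma$. Two smooth isotropic conductivities on a Euclidean domain with these data are equal.

(b) If $g_1=g_2$ and $q_j=0$, then $W_1$ and $W_2$ are gauge equivalent.

(c) If $g_1=g_2$ and $\Gamma=\p M$, and either $M$ is a Euclidean domain or $W_j=0$, then $dW_1=dW_2$ and $q_1=q_2$.
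\end{cor}

The second theorem is the limiting case of the result of [Ch] for convex domains. The small set becomes one point, and the large set becomes its complement.

\begin{thm}\label{one}
Let $\Om\subset\R^n$ be bounded, smooth and convex, and let $p\in\p\Om$. Suppose $\Theta f$ is flat at $p$ for all $f\in C_0^\infty(\p\Om\setminus\{p\})$. Then $dW_1=dW_2$ and $q_1=q_2$.
\end{thm}

In the third theorem both sets are finite.

\begin{thm}\label{three}
Let $\Om\subset\R^n$ be a ball and let $Z\subset\p\Om$ consist of three points. Suppose that for each $p\in Z$ and each distribution $f$ supported at $p$, $\Theta f$ agrees on $\p\Om\setminus\{p\}$ with a smooth function on $\p\Om$ which is flat at the other points of $Z$. Then $dW_1=dW_2$ and $q_1=q_2$. This is false if $Z$ consists of two points.
\end{thm}

In other words, the kernels of $\Lambda_1$ and $\Lambda_2$ need only have the same singularities at the diagonal points of $Z\times Z$, and the same Taylor series at the other points of $Z\times Z$. The theorems also apply to ordinary measurements on sets with no interior.

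\begin{cor}\label{sets}
Let $E$ be a subset of the boundary of Hausdorff dimension greater than $n-2$.

(a) If $E$ lies in a connected open set $\Gamma\subset\p M$, and $\Theta f=0$ on $E$ for all $f\in C_0^\infty(\Gamma)$, then the conclusions of Theorem \ref{two} and Corollary \ref{twocor} hold.

(b) If $\Om$ is a ball and the kernels of $\Lambda_1,\Lambda_2$ agree at all $(x,y)\in E\times E$ with $x\ne y$, then $dW_1=dW_2$ and $q_1=q_2$. This is false for an equator, which has dimension $n-2$.
\end{cor}

The closest earlier result on data at a point is due to Hyv\"onen, Piiroinen and Seiskari [HPS]. They treat planar conductivities which are constant near the boundary, so that the difference of the boundary maps has an analytic kernel. In [DEHKN], local equality of Dirichlet-Neumann maps is propagated along the boundary when the metrics agree in a collar. Here nothing is assumed about the coefficients near the boundary, and $\Theta f$ is at first just a smooth function.

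The key to Theorem \ref{two} is that the data themselves supply a substitute for analyticity. For $x\in\p M$, let $\Q_j(x)$ be the space of germs at $x$ of the functions $\N_ju$, where $u$ solves $L_ju=0$ near $x$ and vanishes on the boundary there. A flat element of $\Q_j(x)$ is zero, but in general this space depends on the operator.

\begin{prop}\label{transfer}
Let $\Gamma\subset\p M$ be open and let $p\in\Gamma$. If $\Theta f$ is flat at $p$ for all $f\in C_0^\infty(\Gamma)$, then $\Q_1(x)=\Q_2(x)$ for every $x\in\Gamma\setminus\{p\}$.
\end{prop}

Transferring local solutions from one operator to the other is also central in [OA1], where it is done by continuing a Green kernel from open sets. Our proof uses a theorem of Bernstein-Walsh type, with poles of finite order in place of polynomials. See [BL] for such theorems with constant coefficients.

Section 2 contains the Carleman estimates. Proposition \ref{transfer} is proved in section 3 and Theorem \ref{two} in section 4. Section 5 constructs the solutions used for Theorems \ref{one} and \ref{three}, which are proved in sections 6 and 7. Corollary \ref{sets} is proved in section 8. The preprints [OA1], [OA2] and [CJLT] are used only to pass from Theorem \ref{two} to Corollary \ref{twocor}. Unlike [Ch], we assume smooth coefficients. We do not know whether one point suffices in Theorem \ref{two}, or whether Theorem \ref{three} holds for general domains.

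\section{Carleman Estimates}

Norms are $L^2$ norms, over the set in the subscript if there is one. For relatively open $U\subset M$, let $\Hs(U)$ be the space of smooth solutions of $Lu=0$ in $U$ which vanish on $U\cap\p M$.

We use the standard commutator computation. On a Riemannian manifold $X$, take a real function $\Phi$ and a real constant $c_0$, and write $e^\Phi(\Delta-c_0)e^{-\Phi}=S+T$ with
\[
S=\Delta+|\nabla\Phi|^2-c_0,\qquad T=-2\nabla\Phi\cdot\nabla-\Delta\Phi .
\]
If $v$ has compact support and vanishes on $\p X$, integration by parts in $2\,\mathrm{Re}(Sv,Tv)$ gives
\begin{equation}\label{comm}
\begin{split}
\|(S+T)v\|^2\ge{}&\|Sv\|^2+4\int\nabla^2\Phi(\nabla v,\nabla\bar v)-2\int_{\p X}\p_\nu\Phi\,|\p_\nu v|^2\\
&+\int\big(4\nabla^2\Phi(\nabla\Phi,\nabla\Phi)-\Delta^2\Phi\big)|v|^2 .
\end{split}
\end{equation}
If $0<\mu\le1$ and $|\Delta\mu|\le C\mu$, pairing $Sv$ with $\mu v$ gives
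\begin{equation}\label{grad}
\int\mu|\nabla v|^2\le\|Sv\|\,\|\mu v\|+\int(|\nabla\Phi|^2+C)\mu|v|^2 .
\end{equation}
From now on $c_0=(n-2)^2/4$.

Around a point of $\p M$ take boundary normal coordinates with $g(0)=I$. Put $r=|x|$ and $B_R=\{r<R,\ x_n\ge0\}$.

\begin{lemma}\label{order}
For each small $R$ there is $C$ such that the following hold for all $k\ge0$.

(i) If $u\in\Hs(B_R)$ and $u=O(r^k)$, then $\|u\|_{B_{R/16}}\le C2^{-k}\|u\|_{B_R}$.

(ii) If $u\in\Hs(B_R\setminus\{0\})$ and $|u|+r|\nabla u|=O(r^{-k})$, then
\[
\|u\|_{B_{R/2}\setminus B_{R/4}}\le C^{k+1}\|u\|_{B_R\setminus B_{R/2}}.
\]
\end{lemma}

\begin{proof}
Let $t=\log r$. The metric $G=r^{-2}g$ differs from the product metric on $\R\times S^{n-1}_+$ by $O(r)$, with all derivatives, and
\[
r^{\frac{n+2}2}Lr^{-\frac{n-2}2}=-\Delta_G+c_0+O(r)\nabla+O(r).
\]
Take $\mu=\sqrt r$ and $\Phi=\tau t+|\tau|\mu$, where $\tau$ has either sign. For small $r$,
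\[
\p_\nu\Phi=0,\quad|\nabla\Phi|\simeq|\tau|,\quad\nabla^2\Phi=\tfrac14|\tau|\mu\,dt^2+O(|\tau|r),\quad\Delta^2\Phi=O(|\tau|\mu).
\]
For $v$ supported in $0<r<R$, with $R$ small and $|\tau|\ge\tau_0$, the right side of \eqref{comm} is therefore at least
\[
\|Sv\|^2+c|\tau|^3\int\mu|v|^2-C\sqrt R\,|\tau|\int\mu|\nabla v|^2 .
\]
By \eqref{grad} this dominates $\int\mu(|\tau|^3|v|^2+|\tau||\nabla v|^2)$, which absorbs the lower order terms. In the original metric we obtain, in particular,
\[
\|\varrho u\|\le C\|\varrho Lu\|,\qquad\varrho=r^{\tau+1}e^{|\tau|\sqrt r},
\]
for $u$ supported in $0<r<R$ and vanishing on $x_n=0$. By cutting off near the origin, this extends to $u$ with $|u|+r|\nabla u|=O(r^{-\tau})$.

Apply it to $\chi u$, where $\chi=1$ for $r\le5R/8$ and $\chi=0$ for $r\ge7R/8$, and bound $[L,\chi]u$ by Caccioppoli's inequality. The choice $\tau=\max(k,\tau_0)$ gives (ii). The choice $\tau=-k$ gives (i) with the factor $C(e/8)^k$ when $k\ge\tau_0$. For smaller $k$, (i) is trivial.
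\end{proof}

We also need propagation of smallness.

\begin{lemma}\label{small}
Let $U\subset M$ be connected and relatively open, and let $K\subset U$ be compact. Let $\omega\Subset U$ and $\gamma\Subset U\cap\p M$ be nonempty open subsets of $M$ and $\p M$ respectively. There are $C$ and $\theta\in(0,1)$ such that for $u\in\Hs(U)$,
\[
\|u\|_K\le C\|u\|_\omega^\theta\|u\|_U^{1-\theta},\qquad
\|u\|_K\le C\|\N u\|_\gamma^\theta\|u\|_U^{1-\theta}.
\]
Given $x_0\in\gamma$ and any $\theta\in(0,1)$, the second inequality holds with that $\theta$ if $K$ is a small enough neighbourhood of $x_0$.
\end{lemma}

\begin{proof}
The two inequalities are the standard consequences of the local interior and boundary Carleman estimates, which are insensitive to lower order terms; see [LR]. For the last statement, centre the coordinates at $x_0$ and let $\varphi=e^{-\lambda(x_n+|x'|^2)}$ with $\lambda$ large. The boundary Carleman estimate gives
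\[
\|e^{\tau\varphi}v\|\le C\|e^{\tau\varphi}Lv\|+C\|e^{\tau\varphi}\p_\nu v\|_{\p M}
\]
for large $\tau$ and for $v$ supported near $x_0$ with $v|_{\p M}=0$. Take $v=\chi u$, with a cutoff equal to one near $x_0$. We have $\varphi\le1$ everywhere, $\varphi\le1-\delta$ on the support of $\nabla\chi$, and $\varphi\ge1-\epsilon$ on $K$, where $\epsilon\to0$ as $K$ shrinks. So
\[
\|u\|_K\le Ce^{\epsilon\tau}\|\N u\|_\gamma+Ce^{-(\delta-\epsilon)\tau}\|u\|_U .
\]
Optimizing in $\tau$ gives $\theta=1-\epsilon/\delta$.
\end{proof}

The last estimate is for Euclidean operators on $\R^n$, with $W$ Lipschitz and
\begin{equation}\label{decay}
|W|\le C\langle x\rangle^{-2},\qquad|\nabla W|\le C\langle x\rangle^{-3},\qquad|q|\le C\langle x\rangle^{-4}.
\end{equation}
Put $r=|x|$ and $\rho=r+1/r$. Fixed powers of $\rho$ will be harmless, and $N$ will denote an exponent, independent of the large parameter, which may increase from line to line.

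\begin{lemma}\label{global}
Assume \eqref{decay}. For $|\tau|$ large and $w\in H^2$ with compact support in $\R^n\setminus\{0\}$,
\[
|\tau|\,\|\rho^{-N}r^\tau w\|\le C\|\rho^Nr^\tau Lw\| .
\]
Let $\D$ be a smooth domain with $0\notin\overline\D$ and $x\cdot\nu\le-c<0$ on $\p\D$. For large positive $\tau$, the estimate holds on $\D$ for $w\in H^2(\D)$ of bounded support with $w|_{\p\D}=0$, and $\tau^{1/2}\|\rho^{-N}r^\tau\p_\nu w\|_{\p\D}$ may be added on the left.
\end{lemma}

\begin{proof}
Work on the cylinder $\R\times S^{n-1}$, $t=\log r$, as in Lemma \ref{order}. Take $e^\Phi=r^\tau(1+r)^A$ and $\mu=r/(1+r)^2$, so that $\nabla^2\Phi=A\mu\,dt^2$ and $\Delta^2\Phi=O(A\mu)$. For $|\tau|\ge\tau_0(A)$, \eqref{comm} and \eqref{grad} give
\[
A\int\mu(\tau^2|v|^2+|\nabla v|^2)\le C\|(S+T)v\|^2,
\]
with $C$ independent of $A$. By \eqref{decay}, the remaining terms of the conjugated operator are $O(\mu)(|\tau||v|+|\nabla v|)$. They are absorbed once $A$ is fixed large. On $\p\D$ we have $-\p_\nu\Phi\ge c\tau/r$, so the boundary term in \eqref{comm} has the favourable sign. All weights other than $r^\tau$ lie between fixed powers of $\rho$.
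\end{proof}

\section{Multipoles}

We recall some standard facts about the Dirichlet problem; see [LM] for distributional data. For a distribution $f$ on $\p M$, the solution $u^f$ is smooth away from $\mathrm{supp}\,f$, and $\N u^f=\Lambda f$ on the rest of the boundary. A solution with at most polynomial growth at the boundary has a distributional boundary value $f$, its limit on parallel hypersurfaces, and it equals $u^f$. If $G$ is the inverse of the Dirichlet realization of $L$, and $F\in L^2$ is supported away from $\mathrm{supp}\,f$, then
\begin{equation}\label{green}
(F,u^f)=-\langle\N GF,f\rangle .
\end{equation}

Fix $p\in\p M$. Call $u^f$ a \emph{multipole of order $k$} if $f$ is a combination of derivatives of $\delta_p$ of order at most $k$. By the estimates for the Poisson kernel, it satisfies $|u^f|+r|\nabla u^f|=O(r^{1-n-k})$ at $p$. The next two lemmas show that multipoles of order $k$ behave like polynomials of degree $k$.

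\begin{lemma}\label{growth}
Let $K\subset M\setminus\{p\}$ be compact, and let $\gamma\Subset\p M\setminus\{p\}$ be nonempty and open. There is $C$ such that every multipole of order $k$ satisfies
\[
\|u\|_K\le C^{k+1}\|\N u\|_\gamma .
\]
\end{lemma}

\begin{proof}
Take a small half-ball $B_R$ at $p$ away from $K$ and $\overline\gamma$. Put $U=M\setminus\overline{B_{R/4}}$ and $K'=M\setminus B_{R/2}$. By Lemma \ref{order}(ii), $\|u\|_U\le C^{k+1}\|u\|_{K'}$. Lemma \ref{small} then gives
\[
\|u\|_{K'}\le C\|\N u\|_\gamma^\theta\big(C^{k+1}\|u\|_{K'}\big)^{1-\theta},
\]
and the claim follows.
\end{proof}

We will use the following observation several times. Suppose $v$ is a solution near a boundary point and vanishes on the boundary. Its first nonzero Taylor term, of degree $m$ say, is a harmonic polynomial vanishing on $x_n=0$. The normal derivative of this polynomial cannot also vanish on $x_n=0$, so $\N v$ has a zero of order exactly $m-1$. The same is true if $Lv$ is only flat at the point.

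\begin{lemma}\label{approx}
Let $x_0\in\p M\setminus\{p\}$, and let $u\in\Hs(B_{4a})$, where $B_{4a}$ is a small half-ball at $x_0$. There are $c>0$ and multipoles $u_k$ of order $k$ at $p$ with $\|u-u_k\|_{B_a}\le Ce^{-ck}$.
\end{lemma}

\begin{proof}
We argue by duality, as in the quantitative Runge theorem of [RS]. Let $F\in L^2(B_a)$ have norm one and be orthogonal to all multipoles of order $k$. It is enough to prove $|(F,u)|\le Ce^{-ck}$.

Let $v=GF$. By \eqref{green}, all derivatives of $\N v$ of order at most $k$ vanish at $p$, so $v=O(r^{k+2})$ there. By Lemma \ref{order}(i), $\|v\|_\omega\le C2^{-k}$ on a fixed half-ball $\omega$ at $p$. Lemma \ref{small}, on the connected set $M\setminus\overline{B_a}$, gives $\|v\|_{B_{3a}\setminus B_{2a}}\le C2^{-\theta k}$.

Let $\chi$ equal one on $B_{2a}$ and be supported in $B_{3a}$. Both $v$ and $\chi u$ vanish on $\p M$, so
\[
|(F,u)|=|(Lv,\chi u)|=|(v,[L,\chi]u)|\le C2^{-\theta k}. \qedhere
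\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
By self-adjointness, $\N_1u_1^f=\N_2u_2^f$ on $\Gamma\setminus\{p\}$ whenever $f$ is supported at $p$. Let $x_0\in\Gamma\setminus\{p\}$, and let $u$ be a solution for $L_2$ near $x_0$ which vanishes on the boundary. Lemma \ref{approx} and elliptic regularity give distributions $f_k$ of order $k$ at $p$, and a neighbourhood $\gamma\Subset\Gamma\setminus\{p\}$ of $x_0$, with
\[
\|\N_2u-\N_2u_2^{f_k}\|_\gamma\le Ce^{-ck}.
\]

Now give the same Dirichlet data to $L_1$, and put $d_k=u_1^{f_{k+1}}-u_1^{f_k}$. Then $\|\N_1d_k\|_\gamma\le Ce^{-ck}$. By Lemma \ref{growth}, $\|d_k\|_U\le Ce^{Ck}$ on a fixed connected neighbourhood $U$ of $\overline\gamma$ in $M$. Choose $\theta<1$ with $c\theta>C(1-\theta)$. By the last part of Lemma \ref{small}, $\sum_k\|d_k\|_K$ converges on a neighbourhood $K$ of $x_0$.

So $u_1^{f_k}$ converges near $x_0$, with all derivatives, to a solution $\tilde u$ for $L_1$ which vanishes on the boundary. Its Neumann data are
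\[
\N_1\tilde u=\lim\N_1u_1^{f_k}=\lim\N_2u_2^{f_k}=\N_2u .
\]
Thus $\Q_2(x_0)\subset\Q_1(x_0)$. The other inclusion follows by symmetry.
\end{proof}

\section{Proof of Theorem \ref{two}}

Applying Proposition \ref{transfer} at both $p$ and $p'$ gives $\Q_1(x)=\Q_2(x)$ for every $x\in\Gamma$. Call this common space $\Q(x)$.

A flat germ $\N_1u\in\Q(x)$ is zero. Indeed $u$ is then flat at $x$, and Lemma \ref{order}(i) holds for every $k$. Now suppose that a function on a connected open subset of $\Gamma$ has all its germs in the spaces $\Q(x)$. The set where it is flat is open and closed. So if it is flat at one point, it vanishes identically.

Let $f$ be smooth and supported in a small closed coordinate ball $B\subset\Gamma$. On $\Gamma\setminus B$, the germs of $\Theta f=\N_1u_1^f-\N_2u_2^f$ lie in $\Q(x)$. This set is connected, since $n-1\ge2$, and it contains $p$ or $p'$. Therefore $\Theta f=0$ on $\Gamma\setminus B$.

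It follows that the kernel of $\Theta$ vanishes off the diagonal of $\Gamma\times\Gamma$. So on $\Gamma$, $\Theta$ is a differential operator of order at most one. Its symbol of order one is even in $\xi$, as this is true of both $\Lambda_j$, and hence is zero. Thus $\Theta$ is multiplication by a smooth function $c$. Taking $f=1$ near $p$ shows that $c$ is flat at $p$.

If $g_1=g_2$, the symbol of order zero of $\Theta$ is a positive multiple of $\langle W_1-W_2,\xi\rangle/|\xi|$; see [DKSaU, Section 8]. This is odd in $\xi$, so $c=0$.

If $W_j=0$ and $q_j=0$, constants are solutions. Given $x\in\Gamma$, choose $f=1$ near $x$. Near $x$ we then have
\[
c=\N_1(u_1^f-1)-\N_2(u_2^f-1),
\]
so the germ of $c$ lies in $\Q(x)$. Since $c$ is flat at $p$, it vanishes on $\Gamma$. This proves Theorem \ref{two}.

For Corollary \ref{twocor}, part (a) now follows from [OA1], and part (c) from [NSuU] and [CJLT]. For (b), apply [OA2] to $A_j=iW_jI$. The diffeomorphism is an isometry fixing an open part of the boundary, so it is the identity. Then $dU=i(W_2-W_1)U$ and $U|_\Gamma=I$, so $U$ is a scalar gauge transformation.

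\section{Complex Geometric Optics Solutions}

From here on the metric is Euclidean, and we write $W=W_1-W_2$ and $q=q_1-q_2$. After gauge transformations which are trivial on $\p\Om$, we may assume that near $\p\Om$ each $W_j$ has no component along the normal lines.

\begin{lemma}\label{jets}
Let $p\in\p\Om$. Suppose that for every distribution $f$ supported at $p$, $\Theta f$ agrees away from $p$ with a smooth function on $\p\Om$. Then $W$ and $q$ are flat at $p$, and each such $\Theta f$ is smooth.
\end{lemma}

\begin{proof}
Let $b(y,\xi)$ be the right symbol of $\Theta$ in local coordinates. Taking $f=\p^\alpha\delta_p$ and using induction on $\alpha$, we find that each $\p_y^\alpha b(p,\xi)$ is a polynomial in $\xi$, modulo $S^{-\infty}$. Since $b$ has order zero and its principal part is odd, these polynomials vanish. So $\Theta f$ is smooth, and every homogeneous term of the right symbol, hence also of the left symbol, is flat at $p$.

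By the usual symbol recursion ([NSuU], [DKSaU, Section 8]), the term of degree $-m$ is
\[
a_m|\xi|^{-m-1}\langle\p_\nu^mW,\xi\rangle+b_m|\xi|^{-m}\p_\nu^{m-1}q+\ldots ,
\]
where $a_m\ne0$, $b_0=0$, and $b_m\neq0$ for $m\ge1$. The omitted terms are linear, with smooth coefficients, in tangential derivatives of $\p_\nu^lW$ and $\p_\nu^{l-1}q$ with $l<m$. The two displayed terms have opposite parity in $\xi$, so the lemma follows by induction on $m$.
\end{proof}

We will move such points to $0$ and $\infty$. A M\"obius map $\kappa$ with conformal factor $\lambda$ takes a solution $u$ to the solution $\lambda^{(n-2)/2}u\circ\kappa$ for the coefficients $\kappa^*W_j$ and $\lambda^2q_j\circ\kappa$. If $\kappa(\infty)=p$, and near $p$ the form $W_j$ is Lipschitz and $q_j$ is bounded, the new coefficients satisfy \eqref{decay} at infinity. Flatness at $p$ becomes rapid decay.

Now let $L_1,L_2$ satisfy \eqref{decay} on $\R^n$. Let $\Pi$ be a two-dimensional subspace with orthonormal basis $e,e'$. Put
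\[
\zeta=e+ie',\qquad z=\zeta\cdot x,\qquad\beta=|z|/r,\qquad n_k=k^{(n-2)/4},
\]
and let $y$ be the component of $x$ orthogonal to $\Pi$. For fixed $a\in\R$ and $s\ge0$, as $k\to\infty$,
\begin{equation}\label{conc}
n_k^2\int_{S^{n-1}}\beta^{2k+a}|y|^s\,d\omega=O(k^{-s/2}),\qquad n_k^2\beta^{2k+a}d\omega\rightharpoonup c_n\,d\alpha ,
\end{equation}
where $d\alpha$ is arc length on $\Pi\cap S^{n-1}$ and $c_n>0$.

Using the Cauchy transform on $\Pi\simeq\C$, solve
\[
2\bar\p\phi_1=i\zeta\cdot W_1,\qquad2\bar\p\phi_2=-i\zeta\cdot W_2,
\]
and put $\phi=\phi_1+\phi_2$. By \eqref{decay}, $\phi_j$ and $\nabla\phi_j$ are bounded and $\nabla^2\phi_j\in L^2(\Pi)$. For a fixed integer $j$ define
\[
u^0=n_kz^{k+j}e^{\phi_1(z)},\qquad v^0=n_kr^{2-n-2k}\bar z^ke^{\phi_2(z)} .
\]
These are explicit Gaussian beams for the logarithmic weight of [KSU]; compare [DKLS]. Let $L_1^t$ be the transpose of $L_1$, obtained by changing the sign of $W_1$.

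\begin{lemma}\label{cgo}
We have $\|\rho^{-N}r^{-k}L_1^tu^0\|=O(k^{1/2})$. For large $k$ there is a solution $v=v^0+R$ of $L_2v=0$ in $\R^n\setminus\{0\}$ with
\[
\|\rho^{-N}r^kR\|=O(k^{-1/2}),\qquad\|\rho^{-N}r^k\nabla R\|=O(k^{1/2}).
\]
\end{lemma}

\begin{proof}
The function $h=r^{2-n-2k}\bar z^k$ is harmonic, being the Kelvin transform of $\bar z^k$. Hence
\[
L_2(ha)=-2\nabla h\cdot(\nabla a+iW_2a)+hL_2a .
\]
Since $\big|\zeta/z+\bar\zeta/\bar z-2x/r^2\big|=2|y|/(|z|r)$,
\begin{equation}\label{gradh}
\nabla h=\Big(-\frac{k\zeta}z+O\Big(\frac{1+k|y|/r}{|z|}\Big)\Big)h .
\end{equation}
For $a=e^{\phi_2}$, the equation for $\phi_2$ gives $\zeta\cdot(\nabla a+iW_2a)=O(|y|)$. Thus
\[
|L_2v^0|\le C\rho^Nn_kr^{-k}\beta^{k-1}\big(1+k|y|/r+|\nabla^2\phi_2(z)|\big).
\]
Use \eqref{conc} for the first two terms. For the third, note that $\int n_k^2\beta^{2k-2}\rho^{-N}dy$ is bounded uniformly in $z$ and $k$. We get $\|\rho^{-N}r^kL_2v^0\|=O(k^{1/2})$. The same calculation with $h=z^{k+j}$ gives the bound for $u^0$.

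By the Hahn-Banach theorem and Lemma \ref{global}, the equation $L_2R=F$ has a solution on $\R^n\setminus\{0\}$ with
\[
\|\rho^{-N}r^\tau R\|\le C|\tau|^{-1}\|\rho^Nr^\tau F\| .
\]
Apply this to the parts of $-L_2v^0$ in $r>1$ and in $r<1$, with $\tau=k-m$ and $\tau=k+m$ respectively, for a fixed large $m$. This gives the bound for $R$. Caccioppoli's inequality with the weight $\rho^{-N}r^k$ gives the bound for $\nabla R$, at the cost of a factor $k$.
\end{proof}

Let $\sigma$ be the reflection $x_n\mapsto-x_n$. We need two cases.

\smallskip
\emph{Case I.} $\D$ is a domain as in Lemma \ref{global}, and $\tilde v=v$.

\emph{Case II.} $\D=\R^n\setminus\{0\}$, both operators commute with $\sigma$, $\sigma\Pi\ne\Pi$, and $\tilde v=v-v\circ\sigma$.

\begin{prop}\label{planes}
In either case, suppose that $W$ and $q$ are continuous on $\D$, and that $W,\nabla W,q$ are $O(\rho^{-m})$ on $\D$ for every $m$. Suppose that for all large $k$ there is a solution of
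\[
L_1w=-(L_1-L_2)\tilde v\quad\text{in }\D
\]
such that $w$ and $\nabla w$ are bounded and rapidly decreasing at infinity, with $w|_{\p\D}=0$ in Case I. Then for every $j\in\Z$,
\begin{equation}\label{magid}
\int_{\Pi\cap\D}(\zeta\cdot W)\,z^{j-1}e^\phi\,dA=0 .
\end{equation}
If $W_1=W_2$ on $\R^n$, then also $\int_{\Pi\cap\D}q\,z^j\,dA=0$.
\end{prop}

\begin{proof}
Let $F=(L_1-L_2)\tilde v$. Put $k_*=k$ in general, and $k_*=1$ if $W_1=W_2$. By Lemma \ref{cgo} and the decay of $W$ and $q$, we have $\|\rho^mr^kF\|_\D=O(k_*)$ for every fixed $m$. Cutting off near $0$ and $\infty$, we may apply Lemma \ref{global} to $w$ with $\tau=k\pm m$. So for every fixed $m$,
\[
\|\rho^mr^kw\|_\D=O(k_*k^{-1}),\qquad\|\rho^mr^k\p_\nu w\|_{\p\D}=O(k_*k^{-1/2}).
\]
The boundary terms occur only in Case I. There $\p\D$ is a radial graph with $dS=r^n|x\cdot\nu|^{-1}d\omega$, so \eqref{conc} gives $\|\rho^{-N}r^{-k}u^0\|_{\p\D}=O(1)$. By Green's formula,
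\[
\int_\D Fu^0=-\int_\D w\,L_1^tu^0+\int_{\p\D}\p_\nu w\,u^0=O(k_*k^{-1/2}).
\]

On the left, the terms containing $R$ are also $O(k_*k^{-1/2})$. In Case II the term containing $v^0\circ\sigma$ is $o(k_*)$. This follows from \eqref{conc} and the Cauchy-Schwarz inequality, because the two beams concentrate on different great circles. Hence
\[
k_*^{-1}\int_\D u^0\,(L_1-L_2)v^0\to0 .
\]
Now $u^0v^0=n_k^2\beta^{2k}r^{2-n}z^je^\phi$, and $L_1-L_2$ equals $-2iW\cdot\nabla$ plus a term of order zero. Integrate first in $r$, which gives continuous functions on the sphere, and use \eqref{gradh} and \eqref{conc}. For $k_*=k$ the limit is $2ic_n$ times the integral in \eqref{magid}. If $W_1=W_2$, then $\phi=0$ and the limit is $c_n\int_{\Pi\cap\D}qz^j\,dA$.
\end{proof}

\section{Proof of Theorem \ref{one}}

By self-adjointness, $\Theta f$ vanishes away from $p$ whenever $f$ is supported at $p$. Lemma \ref{jets} shows that $W$ and $q$ are flat at $p$, and that these distributions $\Theta f$ are smooth, hence zero. By self-adjointness again, $\Theta f$ is flat at $p$ for every $f\in C^\infty(\p\Om)$.

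We may assume $p=0$ and $\Om\subset\{x_n>0\}$. Extend the coefficients smoothly to $\R^n$ with compact support, and invert by $x^*=x/|x|^2$. The image $\Om^*$ also lies in the upper half-space, and its normal is $\nu^*=\nu-2(x\cdot\nu)x/|x|^2$. Convexity gives $x\cdot\nu\ge0$, and so
\[
(x^*+\epsilon e_n)\cdot\nu^*\le-\frac{x\cdot\nu}{|x|^2}+\epsilon\nu_n .
\]
If $x\cdot\nu=0$, the tangent plane at $x$ supports $\Om$ at $p$, so $\nu=-e_n$. Hence $x\cdot\nu$ has a positive lower bound where $\nu_n\ge-1/2$. For small $\epsilon$, the right side above is therefore bounded by a negative constant on all of $\p\Om\setminus\{p\}$. Thus there is a ball $O\Subset\{x_n<0\}$ such that
\[
(x^*-a)\cdot\nu^*\le-c<0\quad\text{on }\p\Om^*,\text{ for all }a\in O .
\]
With the origin moved to $a$, we are in Case I with $\D=\Om^*$. We keep the same notation for the transformed coefficients.

For large $k$, the solution $v$ of Lemma \ref{cgo} corresponds to a solution in a punctured neighbourhood of $p$ which vanishes to high order at $p$ in the $L^2$ sense. The singularity is removable, so $v$ corresponds to a solution $u_2^f\in C^\infty(\overline\Om)$. Let $w=u_1^f-u_2^f$. It vanishes on $\p\Om$, and both $L_1w=-(L_1-L_2)u_2^f$ and $\p_\nu w$ are flat at $p$. So $w$ is flat at $p$, and Proposition \ref{planes} applies to its transform.

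Take $j=1$ in \eqref{magid}. To remove $e^\phi$, we use the device of Eskin and Ralston [ER]. Since $\phi=O(1/|z|)$,
\[
\int_\Pi(e^\phi-1)\bar\p\phi\,dA=\int_\Pi\bar\p(e^\phi-1-\phi)\,dA=0 .
\]
As $2\bar\p\phi=i\zeta\cdot W$, it follows that
\[
\int_{\Pi\cap\Om^*}\zeta\cdot W\,dA=\int_{\Pi\setminus\Om^*}(e^\phi-1)\,\zeta\cdot W\,dA .
\]
This holds for every extension of $W_1$. In the original coordinates, replace $W_1$ by $W_2+\chi W$, where $0\le\chi\le1$ and $\chi=1$ on $\overline\Om$, and let the support of $\chi$ shrink to $\overline\Om$. The functions $\phi$ stay uniformly bounded, and $\Pi$ is transversal to $\p\Om^*$. So the right side tends to zero. Since $W$ is real, we have proved
\begin{equation}\label{radon}
\int_\Pi1_{\Om^*}W\cdot e\,dA=0
\end{equation}
for every affine two-plane $\Pi$ meeting $O$ and every vector $e$ parallel to $\Pi$.

\begin{lemma}\label{support}
Let $F$ be a Schwartz function on $\R^3$ supported in a closed half-space, and let $O$ be a nonempty open set outside that half-space. If $F$ has integral zero over every plane meeting $O$, then $F=0$.
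\end{lemma}

\begin{proof}
For $a\in O$, $\omega\in\R^3\setminus\{0\}$ and integers $j\le1$, let
\[
m_j(a,\omega)=\int_0^\infty F(a+s\omega)s^j\,ds .
\]
The function $m_1(a,\cdot)$ integrates to zero over every great circle, so by Funk's theorem its even part vanishes. It also vanishes on a closed hemisphere. Hence $m_1=0$.

We have $\nabla_\omega m_{j-1}=\nabla_am_j$. So if $m_j=0$, then $m_{j-1}$ is independent of $\omega$, and it vanishes because it does so on a hemisphere. Thus every $m_j$ is zero. On each ray from $a$, $F$ vanishes for small $s$ and is orthogonal to all polynomials in $1/s$. The Weierstrass theorem gives $F=0$.
\end{proof}

Let $F$ be a mollification of the 1-form $1_{\Om^*}W$ at a small scale. It is a Schwartz form satisfying \eqref{radon}, with a slightly smaller $O$. Restrict it to a three-dimensional affine subspace $X$ meeting $O$, and let $\Pi\subset X$ be a plane meeting $O$. Every constant bivector of $X$ can be written $\xi\wedge e$ with $e$ parallel to $\Pi$, and
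\[
\int_\Pi dF(\xi,e)\,dA=\int_\Pi\big(\p_\xi F(e)-\p_eF(\xi)\big)\,dA=0 .
\]
The first term vanishes by translating $\Pi$ in \eqref{radon}. Lemma \ref{support} gives $dF=0$ on $X$. Every point, together with any two vectors at it, lies in some such $X$. So $dF=0$ on $\R^n$, and in the limit $d(1_{\Om^*}W)=0$.

This says that $W$ is closed in $\Om$ and that its tangential part vanishes on $\p\Om$. Hence $W=d\Psi$ with $\Psi|_{\p\Om}=0$. After this gauge transformation we may take $W_1=W_2$, with a common extension. Proposition \ref{planes} with $j=0$ now shows that $1_{\Om^*}q$ integrates to zero over every two-plane meeting $O$. Mollifying and applying Lemma \ref{support} in each $X$ gives $q=0$. This proves Theorem \ref{one}.

\section{Proof of Theorem \ref{three}}

We start with two lemmas of integral geometry. Let $\gamma(\alpha)=e\cos\alpha+e'\sin\alpha$ range over the great circles of $S^2$, and let $e''$ be the unit normal of $\gamma$. Let $\iota$ be the antipodal map. Given $j\in\Z$ and a function or 1-form $\eta$ on $S^2$, put $\eta^+=\frac12(\eta+(-1)^j\iota^*\eta)$.

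\begin{lemma}\label{sphere}
Let $h$ be a bounded function and $\eta$ a bounded 1-form on $S^2$.

(a) If $\int h(\gamma)e^{ij\alpha}d\alpha=0$ for almost every $\gamma$, then $h^+$ is a sum of spherical harmonics of degree less than $|j|$.

(b) Suppose $\int\eta(\dot\gamma)e^{ij\alpha}d\alpha=0$ for almost every $\gamma$. If $j\ne0$, then $\eta^+=da+*db$, where $a,b$ are sums of spherical harmonics of degree less than $|j|$. If $j=0$, then $\eta^+$ is exact.
\end{lemma}

\begin{proof}
Both transforms are bounded into $L^2(SO(3))$, commute with rotations, and depend only on $h^+$ and $\eta^+$. The expansion of $h^+$ contains only degrees $l\equiv j\pmod 2$. In the Hodge decomposition $\eta^+=da+*db$, the function $a$ contains only degrees $l\equiv j$, and $b$ only degrees $l\not\equiv j$. So each irreducible representation occurs at most once, and the transform vanishes on each component separately. On a given representation it is either zero or injective.

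Let $l\ge|j|$, and let $Y$ be the harmonic of degree $l$ with dependence $e^{-ij\alpha}$ on the longitude. On the equator, $Y\ne0$ if $l\equiv j$, and the normal derivative of $Y$ is nonzero if $l\not\equiv j$. Testing on $Y$, $dY$ and $*dY$ shows that the transforms are injective in these degrees, except on exact forms when $j=0$.
\end{proof}

We will use this through Fourier coefficients on a great circle along which $h$ and $\eta$ are continuous apart from finitely many points. Let $|m|\ge|j|$. If $m\equiv j$, the $m$th coefficients of $h$ and $\eta(\dot\gamma)$ depend only on $h^+$ and $\eta^+$. The same is true of $\eta(e'')$ if $m\not\equiv j$. Under the hypotheses of the lemma these coefficients therefore vanish, provided in case (b) that $j\ne0$ or $\eta^+=0$.

Let $\mathcal R_0$, $\mathcal R_1$ and $\mathcal R_\infty$ be the spans of $z^{-a-1}$, $(z-1)^{-a-1}$ and $z^a$ respectively, for $a\ge0$.

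\begin{lemma}\label{dense}
Let $F\in L^\infty(\C)$ vanish to infinite order at $0$, $1$ and $\infty$. Suppose $\int Fg_1\overline{g_2}\,dA=0$ whenever $g_1\in\mathcal R_s$, $g_2\in\mathcal R_t$ and $s\ne t$. Then $F=0$.
\end{lemma}

\begin{proof}
For $k,l\in\Z$, take $g_1=z^k(z-1)^l$ and $g_2=1/(zg_1)$. None of the three spaces occurs in the partial fraction expansions of both functions. Hence
\[
\int\frac F{\bar z}\Big(\frac z{\bar z}\Big)^k\Big(\frac{z-1}{\bar z-1}\Big)^l\,dA=0 .
\]
The two quotients record the lines joining $z$ to $0$ and to $1$, so they define an injective map from $\C\setminus\R$ to the torus. The image of the finite measure $F\bar z^{-1}dA$ has no nonzero Fourier coefficient, and so it vanishes.
\end{proof}

Now assume the hypotheses of Theorem \ref{three}. By Lemma \ref{jets}, $W$ and $q$ are flat on $Z$. Map the ball to $\{x_n>0\}$ so that $Z=\{0,e_1,\infty\}$. Following [Is], extend the coefficients so that they are invariant under $\sigma$. The extended $W_j$ are Lipschitz, because their normal components vanish on $x_n=0$, and \eqref{decay} holds.

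The inversion $x\mapsto x/|x|^2$ and the reflection $x_1\mapsto1-x_1$ preserve the half-space and generate all permutations of $Z$. Whatever we prove for the pair $(0,\infty)$ therefore holds for the other pairs after pulling back by these maps. Call a two-plane \emph{axial} if it contains $\R e_1$ and does not lie in $\{x_n=0\}$. The two maps preserve each axial plane. They act on it by $z\mapsto1/\bar z$ and $z\mapsto1-\bar z$, where we take $e=e_1$.

\medskip
\emph{Step 1: integrals over planes through the origin.} In Case II, $\tilde v$ is an odd solution, so it vanishes on $x_n=0$. On the ball it has polynomial growth at the point $p$ corresponding to $0$. For large $k$ it has a removable singularity at the point $p'$ corresponding to $\infty$. So it is a multipole $u_2^f$ at $p$.

The function $(L_1-L_2)u_2^f$ is smooth on $\overline\Om$ and flat at $p$ and $p'$. Let $w\in C^\infty(\overline\Om)$ solve $L_1w=-(L_1-L_2)u_2^f$ with $w|_{\p\Om}=0$. Then $u_2^f+w=u_1^f$. By hypothesis $\p_\nu w$ is flat at $p'$, and hence so is $w$. The odd extension of its transform satisfies the hypotheses of Proposition \ref{planes}.

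Thus $\int_\Pi z^j\bar\p(e^\phi-1)\,dA=0$ for all $j\in\Z$. If a $C^1$ function on $\C$ tends to zero at infinity, and its $\bar\p$ derivative is flat at $0$ and $\infty$, then by Cauchy's formula it has asymptotic expansions at these points in powers of $z$. The coefficients are $\pm1/\pi$ times the moments of that derivative. So $e^\phi-1$ vanishes to infinite order at both points. It follows that $\phi$ does so at $\infty$, that $\phi-\phi(0)$ does so at $0$, and that $\phi(0)\in2\pi i\Z$.

Read off the moments of $\bar\p\phi$, using $W\wedge dz=i(\zeta\cdot W)\,dA$. We get
\begin{equation}\label{moments}
\int_\Pi W\wedge z^{j-1}dz=0\quad(j\ne0),\qquad\int_\Pi W\wedge\frac{dz}z\in4\pi^2i\Z .
\end{equation}
By continuity this holds for all planes through the origin, including those with $\sigma\Pi=\Pi$.

\medskip
\emph{Step 2: the field along an axial plane.} Fix an axial plane and a unit vector orthogonal to it, and work in the three-dimensional space they span. In polar coordinates write $W=W_r\,dr+W_T$, where $W_T$ is a 1-form on $S^2$ depending on $r$. Put
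\[
h_j=\int_0^\infty W_rr^j\,dr,\qquad\eta_j=\int_0^\infty W_Tr^{j-1}\,dr,\qquad\vartheta_j=dh_j+j\eta_j .
\]
If $\Pi$ is the plane of a great circle $\gamma$, direct calculation gives
\begin{align}
\int_\Pi W\wedge z^{j-1}dz&=\int\big(ih_j-\eta_j(\dot\gamma)\big)e^{ij\alpha}\,d\alpha,\label{polar}\\
\int_\Pi r^je^{im\alpha}\,dW&=-\int\vartheta_j(\dot\gamma)e^{im\alpha}\,d\alpha.\notag
\end{align}
For $j\ne0$, \eqref{moments} and \eqref{polar} give $\int\vartheta_j(\dot\gamma)e^{ij\alpha}d\alpha=0$. For $j=0$, the integral $\int h_0\,d\alpha$ lies in $4\pi^2\Z$ and is continuous in $\gamma$, so it is constant. By Lemma \ref{sphere}(a), $h_0^+$ is constant, and $\vartheta_0^+=0$.

Use the consequence of Lemma \ref{sphere} with $j=a-b$ and $m=a+b$. On the axial plane $\Pi$ it gives
\begin{equation}\label{mixed}
\int_\Pi z^a\bar z^{-b}\,dW=0\qquad(a,b\ge0).
\end{equation}
The functions $z^a$ and $z^{-b}$ span the rational functions with poles only at $\infty$ and only at $0$, respectively. The same statement holds for the other pairs, and we may conjugate it since $W$ is real. So Lemma \ref{dense} applies to the density of $dW|_\Pi$. Thus $W$ is closed on every axial plane.

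\medskip
\emph{Step 3: the remaining components.} Let $\Psi(x)=\int_0^1W(sx)\cdot x\,ds$ and $W'=W-d\Psi$. The function $\Psi$ is smooth on each closed half-space, and by Step 2, $W'$ restricts to zero on every axial plane. So $\Psi$ can also be computed by integrating $W$ radially from $e_1$ or from $\infty$. Hence $\Psi-\Psi(p)$ and $W'$ are flat at each $p\in Z$.

For a plane $\Pi$ through the origin, $\int_\Pi d\Psi\wedge z^{j-1}dz$ is zero if $j\ne0$, and equals $2\pi i(\Psi(\infty)-\Psi(0))$ if $j=0$. Taking $\Pi$ axial in \eqref{moments}, and doing the same for the other pairs, shows that $\Psi(Z)\subset2\pi\Z$.

Define $\eta_j'$ from $W'$ as in Step 2. Since $W'_r=0$, \eqref{moments} and \eqref{polar} give
\[
\int\eta_j'(\dot\gamma)e^{ij\alpha}d\alpha=0\quad\text{for all }j\in\Z,
\]
where for $j=0$ we have taken real parts. By Lemma \ref{sphere}(b), $(\eta_0')^+$ is the differential of a Lipschitz function. That function is constant along the great circles through $\pm e_1$, so $(\eta_0')^+=0$.

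Let $\Pi$ be axial, let $e''\perp\Pi$ be a unit vector, and put $F=W'(e'')|_\Pi$. Then $\eta_j'(e'')=\int_0^\infty Fr^j\,dr$. The consequence of Lemma \ref{sphere}, with $j=a-b$ and $m=a+b+1$, gives
\[
\int_\Pi F\,z^a\bar z^{-b-1}\,dA=0\qquad(a,b\ge0).
\]
This is the hypothesis of Lemma \ref{dense} for the pair $(\infty,0)$. The reflection gives it for the pair $(\infty,1)$, with test functions $(z-1)^a(\bar z-1)^{-b-1}$.

The inversion replaces $F$ by $|z|^{-2}F(1/\bar z)$. Changing variables, it replaces a test function $G$ by $|z|^{-2}G(1/\bar z)$. The test functions for $(\infty,1)$ become, up to sign,
\[
\frac{z^b}{(1-z)^{b+1}}\cdot\frac{(1-\bar z)^a}{\bar z^{a+1}},
\]
and these span the products $g_1\overline{g_2}$ with $g_1\in\mathcal R_1$ and $g_2\in\mathcal R_0$. As $F$ is real, all hypotheses of Lemma \ref{dense} hold, and $F=0$.

Therefore $W'=0$. On the ball, $W_1-W_2=d\Psi$, where $\Psi$ is smooth and $e^{i\Psi}-1$ is flat on $Z$.

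\medskip
\emph{Step 4: the electric potential.} Replacing $W_1$ by $W_2$ conjugates $\Lambda_1$ by $e^{i\Psi}$. Since $e^{i\Psi}-1$ is flat on $Z$, this preserves the hypothesis of the theorem. With $W_1=W_2$, Step 1 and Proposition \ref{planes} give $\int_\Pi qz^j\,dA=0$ for all $j$ and all planes through the origin.

Lemma \ref{sphere}(a), applied to $\int_0^\infty q(r\omega)r^{j+1}dr$, gives \eqref{mixed} with $q\,dA$ in place of $dW$. The density $q\,dA$ is preserved by the M\"obius transformation rule for $q$. So, as in Step 2, Lemma \ref{dense} gives $q=0$ on every axial plane. Hence $q_1=q_2$.

\medskip
\emph{Two points are not enough.} We use separation of variables, as in the examples of [DKN]. Send the two points to $0$ and $\infty$. On the half-space take $W=0$ and the potentials $r^{-2}Q(\log r-s)$, for $s=0,1$, where $Q\in C_0^\infty(\R)$ is nonnegative and nonzero.

Expanding in Dirichlet eigenfunctions of the hemisphere reduces the equation to the operators $-\p_t^2+Q(t-s)+\lambda^2$ on $\R$, with $t=\log r$ and $\lambda>0$. For $t$ to the left of the support and $t'$ to the right of it, their Green functions have the form $C_\lambda e^{-\lambda(t'-t)}$, and $C_\lambda$ does not depend on $s$. So the two Dirichlet-Neumann kernels agree near $(0,\infty)$ and near $(\infty,0)$.

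On the ball these are distinct smooth potentials which vanish near both points. The kernel of $\Theta$ is therefore smooth near the two diagonal points as well. This completes the proof of Theorem \ref{three}.

\section{Proof of Corollary \ref{sets}}

The zeros of finite order of a smooth function $h$ lie in the countably many hypersurfaces $\{\p^\alpha h=0,\ \nabla\p^\alpha h\ne0\}$. For a function on the boundary, they therefore form a set of Hausdorff dimension at most $n-2$.

For (a), apply this to $\Theta f$, with $f$ in a countable dense subset of $C_0^\infty(\Gamma)$. Outside a set of dimension at most $n-2$, all these functions are flat at every point of $E$. By continuity, so is $\Theta f$ for every $f\in C_0^\infty(\Gamma)$. Choose two such points and apply Theorem \ref{two}.

For (b), let $\Theta(x,y)$ be the kernel, which is smooth off the diagonal. Apply the observation to $\Theta(\cdot,y)$, with $y$ in a countable dense subset of $E$. After removing a set of dimension at most $n-2$ from $E$, we have $\p_x^\alpha\Theta(x,y)=0$ for all $\alpha$ and all distinct $x,y$ in the remaining set. Repeat this with the functions $\p_x^\alpha\Theta(x,\cdot)$. We obtain an uncountable set $E'\subset E$ such that the kernel is flat at every off-diagonal point of $E'\times E'$. Let $Z$ consist of three points of $E'$ which are limit points of $E'$.

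It remains to check the diagonal condition of Theorem \ref{three}. Let $f$ be supported at $p\in Z$, and take coordinates centred at $p$ in which the boundary metric is Euclidean at $p$. The homogeneous terms of the symbol, and their derivatives at $p$, are sums of polynomials in $\xi$ divided by powers of $|\xi|$. So for $x\neq0$ there is an asymptotic expansion
\[
\Theta f(x)\sim\sum_d\big(k_d(x)+P_d(x)\log|x|\big),
\]
which may be differentiated term by term. Here $P_d$ is a homogeneous polynomial of degree $d$, and $k_d$ is homogeneous of degree $d$ and real analytic on $\R^{n-1}\setminus\{0\}$.

The function $\Theta f$ is flat at a sequence of points $x_m\to0$, and we may assume $x_m/|x_m|\to\omega$. In the lowest degree that occurs, it follows that $P_d$, and then $k_d$, is flat at $\omega$. By analyticity both vanish. So every term of the expansion is zero, and $\Theta f$ extends smoothly from the punctured neighbourhood. Theorem \ref{three} now applies.

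Finally, let $E$ be the equator fixed by a reflection of the ball. A potential $q\ge0$ and its reflection, with $W=0$, give the same kernel on $E\times E$. So the bound $n-2$ cannot be improved.

\section{References}

\begin{enumerate}

\item[{[BL]}] Bagby, T., and Levenberg, N. Bernstein theorems for elliptic equations. \textit{J. Approx. Theory} 78 (1994).

\item[{[BU]}] Bukhgeim, A.L., and Uhlmann, G. Recovering a potential from partial Cauchy data. \textit{Comm. PDE} 27 (2002).

\item[{[CJLT]}] Chen, L., Jiang, Y., Liu, H., and Tao, L. Determining Schr\"odinger potentials on Riemannian manifolds. arXiv:2609.18711 (2026).

\item[{[Ch]}] Chung, F.J. A partial data result for the magnetic Schr\"odinger inverse problem. \textit{Anal. PDE} 7 (2014); arXiv:1111.6658.

\item[{[DEHKN]}] Daud\'e, T., Enciso, A., Helffer, B., Kamran, N., and Nicoleau, F. A local-to-global propagation principle for Dirichlet-to-Neumann maps. arXiv:2606.29233 (2026).

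\item[{[DKN]}] Daud\'e, T., Kamran, N., and Nicoleau, F. Non-uniqueness results for the anisotropic Calder\'on problem with data measured on disjoint sets. \textit{Ann. Inst. Fourier} 69 (2019).

\item[{[DKLS]}] Dos Santos Ferreira, D., Kurylev, Y., Lassas, M., and Salo, M. The Calder\'on problem in transversally anisotropic geometries. \textit{J. Eur. Math. Soc.} 18 (2016).

\item[{[DKSaU]}] Dos Santos Ferreira, D., Kenig, C.E., Salo, M., and Uhlmann, G. Limiting Carleman weights and anisotropic inverse problems. \textit{Invent. Math.} 178 (2009).

\item[{[DKSU]}] Dos Santos Ferreira, D., Kenig, C.E., Sj\"ostrand, J., and Uhlmann, G. Determining a magnetic Schr\"odinger operator from partial Cauchy data. \textit{Comm. Math. Phys.} 271 (2007).

\item[{[ER]}] Eskin, G., and Ralston, J. Inverse scattering problem for the Schr\"odinger equation with magnetic potential at a fixed energy. \textit{Comm. Math. Phys.} 173 (1995).

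\item[{[HPS]}] Hyv\"onen, N., Piiroinen, P., and Seiskari, O. Point measurements for a Neumann-to-Dirichlet map and the Calder\'on problem in the plane. \textit{SIAM J. Math. Anal.} 44 (2012); arXiv:1204.0346.

\item[{[Is]}] Isakov, V. On uniqueness in the inverse conductivity problem with local data. \textit{Inverse Probl. Imaging} 1 (2007).

\item[{[KS]}] Kenig, C.E., and Salo, M. The Calder\'on problem with partial data on manifolds and applications. \textit{Anal. PDE} 6 (2013).

\item[{[KSU]}] Kenig, C.E., Sj\"ostrand, J., and Uhlmann, G. The Calder\'on problem with partial data. \textit{Ann. of Math.} 165 (2007).

\item[{[LM]}] Lions, J.-L., and Magenes, E. \textit{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I. Springer (1972).

\item[{[LR]}] Lebeau, G., and Robbiano, L. Contr\^ole exact de l'\'equation de la chaleur. \textit{Comm. PDE} 20 (1995).

\item[{[NSuU]}] Nakamura, G., Sun, Z., and Uhlmann, G. Global identifiability for an inverse problem for the Schr\"odinger equation in a magnetic field. \textit{Math. Ann.} 303 (1995).

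\item[{[OA1]}] OpenAI. Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch. Preprint, github.com/openai/math (September 2026).

\item[{[OA2]}] OpenAI. Determination of a metric and a unitary connection from one boundary patch. Preprint, github.com/openai/math (October 2026).

\item[{[RS]}] R\"uland, A., and Salo, M. Quantitative Runge approximation and inverse problems. \textit{Int. Math. Res. Not.} (2019).

\item[{[Su]}] Sun, Z. An inverse boundary value problem for Schr\"odinger operators with vector potentials. \textit{Trans. Amer. Math. Soc.} 338 (1993).

\end{enumerate}

\end{document}
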